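\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\wo}{\widehat{w}_n(\xi)}
\newcommand{\ws}{w_{=n}^{\ast}(\xi)}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title[A short proof of Schleischitz's bound]{A short proof of Schleischitz's bound for Wirsing's problem in exact degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Schleischitz showed for $n\le 7$ that the exponent of approximation to a transcendental real number by algebraic numbers of degree exactly $n$ is at least $(n+\sqrt{n^2+16n-8})/4$. We give a short elementary proof, which works for every $n$. It rests on the following observation. If $P$ and $Q$ are coprime integer polynomials of degrees $n-1$ and $n$, then the number of integers $\ell$ for which $Q+\ell P$ is reducible can be bounded by counting the divisors of a single integer.
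\end{abstract}

\maketitle

{\footnotesize
{\em Keywords}: Wirsing's problem, prescribed degree, resultants, irreducible polynomials \\
Math Subject Classification 2020: 11J13, 11J82, 11R09}

\section{Introduction and main results}

\subsection{Wirsing's problem in exact degree}

Wirsing~\cite{wirsing} asked whether, for every transcendental real number $\xi$ and every $w<n$, infinitely many algebraic numbers $\alpha$ of degree at most $n$ satisfy
\begin{equation}\label{eq:alp}
0<|\xi-\alpha|\le H(\alpha)^{-w-1}.
\end{equation}
The height $H(P)$ of a polynomial is the largest modulus of its coefficients, and $H(\alpha)$ is the height of the primitive minimal polynomial of $\alpha$ in $\mathbb{Z}[T]$. The answer is positive for $n=1$ by Dirichlet's Theorem and for $n=2$ by work of Davenport and Schmidt~\cite{ds67}. For larger $n$, partial results are due to Tsishchanka~\cite{tsi}, Badziahin and Schleischitz~\cite{badsch}, and Po\"els~\cite{poels}, who showed that any $w<n/(2-\log 2)$ is admissible. Bugeaud and Teuli\'e~\cite{buteu} considered the variant in which the degree of $\alpha$ is prescribed.

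\begin{definition}
We write $\ws$ for the supremum of those $w$ for which infinitely many real algebraic numbers $\alpha$ of degree exactly $n$ satisfy \eqref{eq:alp}.
\end{definition}

For $n\le 7$, the next statement is the main theorem of Schleischitz's paper~\cite[Theorem~1.1]{sch}. Our purpose is to prove it in a simple way, and the restriction on $n$ disappears in the process.

\begin{theorem}\label{main}
Let $n\ge 1$ and let $\xi$ be a transcendental real number. Then
\[
\ws\ge \frac{n+\sqrt{n^2+16n-8}}{4}.
\]
\end{theorem}

As in~\cite{sch}, the bound comes from two estimates involving the uniform exponent of polynomial approximation.

\begin{definition}
We write $\wo$ for the supremum of those $w$ such that, for every large $X$, some $P\in\mathbb{Z}[T]$ of degree at most $n$ satisfies
\begin{equation}\label{eq:sys}
H(P)\le X,\qquad 0<|P(\xi)|\le X^{-w}.
\end{equation}
\end{definition}

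It is classical that $n\le\wo\le 2n-1$, see~\cite{ds69}. The first estimate is
\begin{equation}\label{eq:trans}
\ws\ge\frac{\wo}{\wo-n+1}.
\end{equation}
In~\cite{sch} it is obtained by quoting~\cite{buteu} together with a transference inequality of German~\cite{german}. To keep this note self-contained, we prove it directly in Proposition~\ref{trans}. The difficulty lies in the second estimate, which was established for $n\le7$ in~\cite[Theorem~1.2]{sch} and conjectured there for all $n$.

\begin{theorem}\label{t1}
Let $n\ge 1$ and let $\xi$ be a transcendental real number. Then
\[
\ws\ge\frac32\,\wo-n+\frac12 .
\]
\end{theorem}

\begin{proof}[Deduction of Theorem~\ref{main} from Theorem~\ref{t1}]
We may assume that $x=\ws$ is finite. With $y=\wo-n+1\ge1$, inequality \eqref{eq:trans} and Theorem~\ref{t1} read
\[
x-1\ge\frac{n-1}{y},\qquad 2x-n+2\ge 3y .
\]
Multiplying them gives $2x^2-nx-2n+1\ge0$. Since $x>0$, it follows that $x$ is at least the positive root of this quadratic, which is the asserted bound.
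\end{proof}

\subsection{A related result in exact degree}

Let $w_{=n}(\xi)$ be the supremum of those $w$ such that, for arbitrarily large $X$, some irreducible $P\in\mathbb{Z}[T]$ of degree exactly $n$ satisfies \eqref{eq:sys}. Our argument also extends~\cite[Theorem~1.3]{sch} from $n\le 7$ to all degrees.

\begin{theorem}\label{t2}
Let $n\ge 1$ and let $\xi$ be a transcendental real number. Then
\[
w_{=n}(\xi)\ge\wo\ge n.
\]
\end{theorem}

\subsection{An irreducibility criterion for integer polynomials}

Throughout, irreducible means irreducible over $\mathbb{Q}$, and coprime means without a common complex root. We keep the overall plan of~\cite{sch}: take coprime polynomials $P,Q$ of height at most $H$ that are small at $\xi$, and find irreducible linear combinations of degree $n$ with multipliers at most $H^{\epsilon}$.

In~\cite[\S\S~3--7]{sch} the multipliers are primes, and the possible factors are excluded according to their degree. Linear factors are treated by a theorem from~\cite{moscj}. The others are treated by Liouville type inequalities at $\xi$ and repeated pigeonholing, with separate arguments for $n\le5$, $n=6$ and $n=7$. We replace all of this by the following statement, in which $\xi$ plays no role. The point is to arrange that the two degrees differ by exactly one. Let $\tau(N)$ denote the number of positive divisors of $N$.

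\begin{theorem}\label{irr}
Let $n\ge2$ and let $P,Q\in\mathbb{Z}[T]$ be coprime with $\deg P=n-1$ and $\deg Q=n$. Put $N=q^{n-1}\Res(Q,P)$, where $q$ is the leading coefficient of $Q$. Then $Q+\ell P$ is reducible for at most $n2^n\tau(N)$ integers $\ell$. In particular, if $P$ and $Q$ have height at most $H$, then the number of these $\ell$ is $\ll_{n,\epsilon}H^{\epsilon}$ for every $\epsilon>0$.
\end{theorem}

The proof takes half a page and is given in \S~\ref{sirr}, independently of the other sections. Its ingredients have antecedents. Divisors of leading and constant coefficients are counted in~\cite{moscj,sch}, and Bonciocat~\cite{bon} uses the factorization of the resultant to prove that certain linear combinations are irreducible. Symmetric functions of subsets of the roots are a standard device in proofs of Hilbert's irreducibility theorem, see~\cite[\S~4]{ps}; O'Dorney~\cite[\S~2]{od} counts reducible polynomials by means of partial products of roots. Our use of the behavior at infinity is in the spirit of Runge's method.

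\section{Auxiliary results}\label{aux}

The results of this section are known. We fix $n$ and a transcendental real number $\xi$. Implied constants may depend on $n$, on $\xi$ and on fixed exponents such as $w,\eta,\epsilon$. Besides Minkowski's second theorem we use two textbook facts. One is the divisor bound $\tau(N)\ll_\epsilon|N|^{\epsilon}$. The other is Gelfond's Lemma~\cite[Lemma~A.3]{bugbuch}, which states that
\begin{equation}\label{eq:gel}
H(F)H(G)\ll H(FG)\ll H(F)H(G)
\end{equation}
for polynomials $F,G$ of degree at most $n$.

\begin{lemma}\label{root}
There is $\kappa=\kappa(n,\xi)>0$ with the following property. Suppose that $R\in\mathbb{R}[T]$ has degree at most $n$ and that $X,\delta,D>0$ satisfy
\[
H(R)\le X,\qquad |R(\xi)|\le\delta,\qquad |R'(\xi)|\ge D,\qquad \delta X\le\kappa D^2 .
\]
Then $R$ has a real root $\alpha$ with $|\xi-\alpha|\le2\delta/D$.
\end{lemma}

\begin{proof}
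Put $h=2\delta/D$. Then $h\le 2\kappa D/X\ll\kappa$, so $h\le1$ if $\kappa$ is small. Taylor's formula gives
\[
R(\xi\pm h)=\pm hR'(\xi)+R(\xi)+O(Xh^2).
\]
Here $|hR'(\xi)|\ge2\delta$ and $Xh^2\le4\kappa\delta$. For small $\kappa$ the two values thus have opposite signs.
\end{proof}

The next lemma goes back to Wirsing~\cite{wirsing}, with a refinement by Bugeaud and Schleischitz~\cite{buschlei}; compare~\cite[Theorem~2.1]{sch}. We read it off from the Sylvester determinant. Similar estimates for resultants appear in~\cite{tish} and~\cite[\S~5]{poels}.

\begin{lemma}\label{wir}
Let $n\ge2$ and $\eta>n-1$, and let $X$ be large. If $R,S\in\mathbb{Z}[T]$ are coprime, have degree $n$ and satisfy
\begin{equation}\label{eq:pair}
\max\{H(R),H(S)\}\le X,\qquad \max\{|R(\xi)|,|S(\xi)|\}\le X^{-\eta},
\end{equation}
then one of them has a real root $\alpha$ with $|\xi-\alpha|\ll X^{-(\frac32\eta-n+\frac12)-1}$.
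\end{lemma}

\begin{proof}
Write $R(\xi+T)=\sum r_iT^i$ and $S(\xi+T)=\sum s_iT^i$. Put $\delta=X^{-\eta}$ and $D=\max\{\delta,|r_1|,|s_1|\}$. The resultant is invariant under translation. So the non-zero integer $\Res(R,S)$ is, up to sign, the determinant of order $2n$ whose rows list the coefficients of $T^jR(\xi+T)$ and $T^jS(\xi+T)$ for $0\le j<n$. All entries are $\ll X$, and the first three columns are
\[
\begin{pmatrix}
r_0&r_1&r_2\\ s_0&s_1&s_2\\ 0&r_0&r_1\\ 0&s_0&s_1\\ 0&0&r_0\\ 0&0&s_0
\end{pmatrix}
\]
followed by zeros (for $n=2$ the last two rows are absent). A non-zero term in the expansion of the determinant takes $r_0$ or $s_0$ from the first column. If its entry from the second column also lies in the top two rows, then its entry from the third column does not, and both have modulus at most $D$. Otherwise its entry from the second column has modulus at most $\delta$. Hence
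\[
1\ll\delta D^2X^{2n-3}+\delta^2X^{2n-2}.
\]
The last term is $o(1)$ as $X\to\infty$, because $\eta>n-1$. Therefore $D^{-2}\ll\delta X^{2n-3}$, and so $\delta X/D^2\ll\delta^2X^{2n-2}=o(1)$. In particular $D\ne\delta$, so $D$ equals $|R'(\xi)|$ or $|S'(\xi)|$. Lemma~\ref{root} now gives a real root $\alpha$ of $R$ or $S$ with $|\xi-\alpha|\le2\delta/D\ll\delta^{3/2}X^{n-3/2}$.
\end{proof}

We turn to \eqref{eq:trans}. The proof uses the Eisenstein construction of Davenport and Schmidt~\cite{ds69}, which Bugeaud and Teuli\'e~\cite{buteu} adapted to exact degree. A reduction modulo a best approximation, as in~\cite[\S~3]{poels}, takes the place of German's inequality.

\begin{proposition}\label{trans}
Inequality \eqref{eq:trans} holds for every $n\ge1$.
\end{proposition}

\begin{proof}
Fix $w>\wo$. Given $X$, let $P$ minimize $\delta=|P(\xi)|$ among the non-zero integer polynomials of degree at most $n$ and height at most $X$. There are arbitrarily large $X$ with $\delta>X^{-w}$, and we consider only these. The convex body
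\[
\mathcal{C}=\{F\in\mathbb{R}[T]:\ \deg F\le n,\ H(F)\le X,\ |F(\xi)|\le\delta\}
\]
has volume $\gg X^n\delta$ and first minimum $1$. By Minkowski's second theorem, its last minimum $\lambda\ge 1$ is $\ll X^{-n}\delta^{-1}$. Thus $Y=\lambda X$ satisfies
\begin{equation}\label{eq:Y}
X\le Y\ll X^{1-n}\delta^{-1}\le\delta^{-(w-n+1)/w}.
\end{equation}

Let $G=KY(T-\xi)$, with a constant $K>0$ to be chosen. Write $(G-T^n-2)/4$ as a real combination of $n+1$ linearly independent integer polynomials in $\lambda\mathcal{C}$, and round the coefficients to the nearest integers to obtain $U\in\mathbb{Z}[T]$. Then $R_0=T^n+2+4U$ satisfies $R_0-G\in2(n+1)\lambda\mathcal{C}$. In particular $|R_0(\xi)|\ll\lambda\delta$. So there is an integer $m$ with $|m|\ll\lambda$ such that $R=R_0-4mP$ satisfies
\[
|R(\xi)|\le2\delta,\qquad H(R-G)\ll Y,
\]
with an implied constant independent of $K$. Fixing $K$ large enough, we get $R'(\xi)\ge Y$ and $H(R)\ll Y$. Since $R\equiv T^n+2\pmod 4$, it has degree $n$ and is irreducible by Eisenstein's criterion. For large $X$, Lemma~\ref{root} and \eqref{eq:Y} give a real root $\alpha$ of $R$ with
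\[
H(\alpha)\ll Y,\qquad 0<|\xi-\alpha|\le4\delta/Y\ll Y^{-1-w/(w-n+1)}.
\]
As $X\to\infty$ we obtain infinitely many such $\alpha$. Finally let $w$ tend to $\wo$.
\end{proof}

\section{Two irreducible polynomials small at $\xi$}

\begin{proposition}\label{two}
Let $n\ge2$ and $0<\eta<\wo$. There are arbitrarily large $X$ for which \eqref{eq:pair} holds with coprime irreducible polynomials $R,S\in\mathbb{Z}[T]$ of degree exactly $n$.
\end{proposition}

\begin{proof}
We begin with Wirsing's construction of a coprime pair~\cite{wirsing}. Fix $v$ with $\eta<v<\wo$. For every large $Y$ we can choose a non-constant $Q_Y\in\mathbb{Z}[T]$ of degree at most $n$ and height at most $Y$, in such a way that $|Q_Y(\xi)|=o(Y^{-v})$ as $Y\to\infty$. Put $\phi(F)=|F(\xi)|H(F)^v$, and write $Q_Y=mF_1\cdots F_k$ with $m\in\mathbb{Z}$ and primitive irreducible $F_j\in\mathbb{Z}[T]$. By \eqref{eq:gel},
\[
\phi(F_1)\cdots\phi(F_k)\ll\phi(Q_Y)=o(1).
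\]
Let $P_Y$ be a factor $F_j$ for which $\phi$ is least. Then $\phi(P_Y)\to0$, as $k\le n$. Since $\xi$ is transcendental, this forces $H(P_Y)\to\infty$.

For large $Y$ put $P=P_Y$, $H=H(P)$ and $Q=Q_{cH}$. Here $c=c(n)\in(0,1)$ is so small that, by \eqref{eq:gel}, $P$ cannot divide $Q$. As $P$ is primitive and irreducible, $P$ and $Q$ are coprime. Moreover
\[
\max\{H(P),H(Q)\}\le H,\qquad\max\{|P(\xi)|,|Q(\xi)|\}\le H^{-v}.
\]

If $\deg P_Y=n$ for all large $Y$, then $Q_Y$ is a constant multiple of $P_Y$ for all large $Y$. So both $P$ and $Q$ are irreducible of degree $n$, and we take $R=P$, $S=Q$ and $X=H$.

Otherwise there are arbitrarily large $Y$ with $\deg P\le n-1$. For these, put
\[
\widetilde P=(T-a)^{n-1-\deg P}P,\qquad \widetilde Q=(T-b)^{n-\deg Q}Q,
\]
where we first choose $a\in\{0,\dots,n\}$ with $Q(a)\ne0$ and then $b\in\{0,\dots,n\}$ with $\widetilde P(b)\neq0$. These polynomials are coprime and have degrees $n-1$ and $n$. Their heights are $\ll H$ and their values at $\xi$ are $\ll H^{-v}$. Fix $\epsilon>0$ with $v-\epsilon>\eta(1+2\epsilon)$. By Theorem~\ref{irr}, applied with $\epsilon/2$, for large $H$ there are distinct integers $\ell_1,\ell_2\in[0,H^{\epsilon}]$ such that
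\[
R=\widetilde Q+\ell_1\widetilde P,\qquad S=\widetilde Q+\ell_2\widetilde P
\]
are irreducible. They have degree $n$, and they are coprime since $\widetilde P$ and $\widetilde Q$ are. Their heights are $\ll H^{1+\epsilon}$ and their values at $\xi$ are $\ll H^{-v+\epsilon}$. Hence \eqref{eq:pair} holds with $X=H^{1+2\epsilon}$ when $H$ is large.
\end{proof}

\section{Proof of Theorems~\ref{t1},~\ref{t2}}

For $n=1$ both claims follow from Dirichlet's Theorem, since $\widehat w_1(\xi)=1$. Let $n\ge2$ and $n-1<\eta<\wo$, and take $X,R,S$ from Proposition~\ref{two}. The polynomials $R$ show that $w_{=n}(\xi)\ge\eta$. Since $R$ and $S$ are irreducible, the real root $\alpha$ provided by Lemma~\ref{wir} has degree exactly $n$ and satisfies
\[
H(\alpha)\le X,\qquad 0<|\xi-\alpha|\ll X^{-(\frac32\eta-n+\frac12)-1}.
\]
The exponent of $X$ is negative, so we obtain infinitely many such $\alpha$ as $X\to\infty$, and $\ws\ge\frac32\eta-n+\frac12$. Letting $\eta$ tend to $\wo$ proves both theorems.\qed

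\section{Proof of Theorem~\ref{irr}}\label{sirr}

For real $t$, the polynomial $Q+tP$ has degree $n$ and leading coefficient $q$. Let $\alpha_1,\dots,\alpha_n$ be its complex roots, listed with multiplicity, and put
\[
\pi_I(t)=q^{n-1}\prod_{i\in I}P(\alpha_i).
\]
Here and below, $I$ runs through the non-empty proper subsets of $\{1,\dots,n\}$, and $I^c$ is its complement. Recall that $\Res(A,P)=a^{n-1}\prod_{A(\alpha)=0}P(\alpha)$ for a polynomial $A$ with leading coefficient $a$. Since $\Res(Q+tP,P)=\Res(Q,P)$, we have
\begin{equation}\label{eq:prod}
\pi_I(t)\,\pi_{I^c}(t)=N\neq0 .
\end{equation}

Suppose that $\ell\in\mathbb{Z}$ and $Q+\ell P$ is reducible. By Gauss's Lemma it equals $AB$ with non-constant $A,B\in\mathbb{Z}[T]$. Let $I$ index the roots of $A$. The leading coefficient $a$ of $A$ divides $q$, so $\pi_I(\ell)=(q/a)^{n-1}\Res(A,P)$ is an integer. Likewise $\pi_{I^c}(\ell)$ is an integer. By \eqref{eq:prod}, $\pi_I(\ell)$ is one of the $2\tau(N)$ positive or negative divisors $d$ of $N$. Thus $\ell$ is a zero of one of the functions
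\[
F_d(t)=\prod_I\bigl(\pi_I(t)-d\bigr),\qquad d\mid N .
\]
It suffices to show that each $F_d$ is a non-zero polynomial of degree at most $n2^{n-1}$.

The product defining $F_d$ is a symmetric polynomial in $\alpha_1,\dots,\alpha_n$ of degree at most $n2^{n-1}$ in each variable. It is therefore a polynomial of total degree at most $n2^{n-1}$ in the elementary symmetric functions. Up to sign these are coefficients of $(Q+tP)/q$, which have degree at most one in $t$. So $F_d$ is a polynomial in $t$ of degree at most $n2^{n-1}$.

To see that $F_d\ne0$, let $t\to\infty$. Then $P+Q/t\to P$ uniformly on compact sets. By Rouch\'e's Theorem we can label the roots so that $\alpha_1,\dots,\alpha_{n-1}$ tend to the $n-1$ roots of $P$. Hence $\pi_I(t)\to0$ if $n\notin I$. If $n\in I$, then $\pi_{I^c}(t)\to0$, and so $|\pi_I(t)|\to\infty$ by \eqref{eq:prod}. As $d\neq0$, no factor of $F_d(t)$ vanishes for large $t$.

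This proves the bound $n2^n\tau(N)$. The last claim follows from the divisor bound, since $|N|\ll_n H^{3n-2}$.\qed

\section{Final comments}

One could replace Theorem~\ref{irr} in our argument by a general effective form of Hilbert's irreducibility theorem, such as those of Walkowiak~\cite{walk} or Paredes and Sasyk~\cite[Theorem~1.1]{ps}. These rest on the determinant method for counting integral points on curves. We can do without them because, when the degrees differ by one, only one root of $Q+tP$ escapes to infinity.

The number of exceptions in Theorem~\ref{irr} cannot be bounded in terms of $n$ alone. For instance, $T^2+\ell T+m$ is reducible whenever $\ell=d+m/d$ for a divisor $d$ of $m$. The resulting loss of $H^{\epsilon}$ does not affect exponents. It does mean that our proof leaves open~\cite[Problem~1]{sch}, which asks for infinitely many irreducible $P$ of degree $n$ with $|P(\xi)|\ll H(P)^{-n}$.

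\end{document}
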